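# A short proof of the Paolini–Shelah theorem on Polish graph products, with a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paolini and Shelah described the graph products of groups that admit a Polish group topology, up to finitely many vertices. We give a short self-contained proof. The structure theorem follows from two systems of equations and one application of the Baire category theorem, without normal forms in graph products or any automatic continuity theorem. The original statement is false in one respect: it excludes Prüfer groups, and $\mathbb Z(p^\infty)^{\mathbb N}$ is a counterexample. We prove the corrected statement, which gives the original conclusion for every graph product for which that conclusion is true.

## 1. Introduction

Let $\Gamma$ be a graph with vertex set $V$, and let $(G_a)_{a\in V}$ be nontrivial groups. The *graph product* $G$ is the free product of the $G_a$, modulo the relations $[G_a,G_b]=1$ for adjacent $a,b$. For $W\subseteq V$, let $G_W$ be the subgroup generated by the $G_a$ with $a\in W$.

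"Polish topology" means Polish group topology, "countable" includes finite, and $\mathfrak c=2^{\aleph_0}$. We write $X^{(\lambda)}$ for the direct sum of $\lambda$ copies of $X$. For $p$ prime and $k\ge1$, put
$$C_\infty=\mathbb Q,\qquad C_p=\mathbb Z(p^\infty),\qquad C_{(p,k)}=\mathbb Z/p^k\mathbb Z .$$

**Main Theorem.** *If $G$ admits a Polish topology, there are a countable set $A\subseteq V$ and an integer $n\ge1$ such that:*

- *(a) every vertex outside $A$ is adjacent to all other vertices;*
- *(b) for $a\notin A$ we have $G_a\cong\bigoplus_s C_s^{(\lambda_{a,s})}$ for some cardinals $\lambda_{a,s}$;*
- *(c) $\lambda_{a,(p,k)}>0$ implies $p^k\mid n$;*
- *(d) if $A=\emptyset$, or more generally if $G_A$ is countable, then each sum $\sum_{a\notin A}\lambda_{a,s}$ is countable or equal to $\mathfrak c$.*

### The correction

This is [PS, Theorem 5], with a stronger clause (d), except that [PS] does not allow the Prüfer groups $C_p$ in (b). (References to [PS] are to the arXiv text. I have not compared it with the journal version.)

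**The Prüfer groups must be allowed.** Give $\mathbb Z(p^\infty)$ the discrete topology. Its countable power is Polish and divisible, and its $p$-rank and torsion-free rank are both $\mathfrak c$. Therefore
$$\mathbb Z(p^\infty)^{\mathbb N}\cong \mathbb Z(p^\infty)^{(\mathfrak c)}\oplus\mathbb Q^{(\mathfrak c)}. \tag{1}$$
This is a graph product over a complete graph with $\mathfrak c$ Prüfer vertex groups. It contradicts Theorem 5, Theorem 6(1)(h) and Corollaries 9 and 10 of [PS].

The error is in the lemma of [PS, §3] that excludes uncountably many Prüfer summands. Iterating the equations $d_n=p^{k(n)}d_{n+1}+h_n$ there leaves a multiple of the unknown $d_{n+1}$. The proof writes $h_{n+1}$ in its place and then uses the order of $h_{n+1}$.

The correction loses nothing that is true. The original conclusion implies that only countably many $G_a$ contain a Prüfer group. Whenever that condition holds, adding those vertices to $A$ in the Main Theorem gives the original conclusion verbatim.

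### The full result

We prove two sharper theorems, which also give the results of [PS] modulo finitely many vertices. Let $S_n$ consist of $\infty$, all primes, and the pairs $(p,k)$ with $p^k\mid n$. A group is *$n$-bounded-divisible* if it has the form $\bigoplus_{s\in S_n}C_s^{(\lambda_s)}$.

Let $U$ be the set of vertices adjacent to all other vertices, and let $A_0=V\setminus U$. Then
$$G=G_{A_0}\times\bigoplus_{a\in U}G_a. \tag{2}$$

**Theorem A.** *Suppose that $G$ admits a Polish topology. Then:*

1. *$G_{A_0}$ is countable.*
2. *There are $n\geq 1$ and a finite $F\subseteq U$ such that $G_a=H_a\times M_a$ for each $a\in U\setminus F$, where $H_a$ is countable, $M_a$ is $n$-bounded-divisible, and $H_a=1$ for all but countably many $a$.*

Call a family of cardinals $(\lambda_s)_{s\in S_n}$ *admissible* if:

- (α) each $\lambda_s$ is countable or equal to $\mathfrak c$;
- (β) if $\lambda_p$ is uncountable for some prime $p$, then $\lambda_\infty=\mathfrak c$.

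**Theorem B.** *Let $K=H\times\bigoplus_{s\in S_n}C_s^{(\lambda_s)}$ with $H$ countable. Then $K$ admits a Polish topology if and only if $(\lambda_s)$ is admissible. In that case it admits a non-Archimedean one.*

### Previous work and what is new

The only earlier treatment of arbitrary graph products that I know is [PS], which extends the case of cyclic vertex groups [PS0]. Its route to the structure theorem uses seven separate limit constructions, cyclic normal forms in graph products, and a cancellation analysis with many cases.

Parts of the result have other proofs.

- Slutsky [Sl] proved automatic continuity for homomorphisms from completely metrizable groups onto nontrivial free products, using a detailed analysis of reduced words. Bogopolski and Corson [BC] obtained related results for acylindrically hyperbolic groups.
- Herzog, Paolini and Shelah [HPS] used the model theory of modules to classify the Polish modules over a countable ring that are direct sums of countable modules. Over $\mathbb Z$ this covers the abelian case of Theorem B, and their classification does include the group (1). Our proof of (α) uses the same standard Pettis–Mycielski argument as theirs.

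We use none of these results. What is new, besides the corrected statements for graph products, is the proof of Theorem A.

- The single system $x_k=b_k[x_{k+1},a]$ replaces all the cancellation arguments. It proves in a few lines the part of Slutsky's theorem that is needed (Lemma 2).
- A countable dense set and the closedness of centralizers handle all remaining noncommutativity, with no further limit construction.
- One lemma about the centre controls both the finite and the countable set of exceptional vertices (Lemma 3).

Solving nested equations by completeness is the method of Dudley [D] and Shelah [Sh]. Lemma 3 is in the spirit of Chase's lemma [C], and its equations also appear in [PS].

## 2. Three lemmas

Theorem A needs only the Baire category theorem, the normal form in a free product of two groups, and the following facts [F, §§17, 21, 23]:

- An abelian group $X$ has a largest divisible subgroup $D(X)$, and it is a direct summand.
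- A divisible abelian group is a direct sum of copies of $\mathbb Q$ and Prüfer groups.
- An abelian group of finite exponent is a direct sum of cyclic groups.

For abelian $X$, put
$$X[n]=\{x:nx=0\},\qquad L_n(X)=\{x:nx\in D(X)\}.$$
If $X=D(X)\oplus R$, then $L_n(X)=D(X)\oplus R[n]$. Thus $L_n(X)$ is $n$-bounded-divisible.

We also use the following observation.

> (†) If $Y\le X$ are any subgroups of a Polish group and $[X:Y]$ is uncountable, then $X\setminus Y$ has elements arbitrarily close to $1$.

Indeed, otherwise the cosets of $Y$ would be uncountably many disjoint open subsets of the second countable space $X$.

**Lemma 1.** *Let $P$ be a Polish group, and let $\varphi_k:P\to P$ $(k\ge0)$ be continuous maps with $\varphi_k(1)=1$. Every sequence tending to $1$ has a subsequence $(g_k)$ for which the system*
$$x_k=g_k\,\varphi_k(x_{k+1})\qquad(k\ge0)$$
*has a solution in $P$.*

*Proof.* Fix a complete compatible metric $d$. We choose the $g_k$ recursively. Write $f_k(x)=g_k\varphi_k(x)$ and
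$$x_{m,k}=f_m\circ\dots\circ f_{k-1}(1)\qquad(m\le k),$$
where the empty composition is the identity. Since $f_k(1)=g_k$, we have $x_{m,k+1}=f_m\circ\dots\circ f_{k-1}(g_k)$. By continuity, we can take $g_k$ so far along the given sequence that $d(x_{m,k+1},x_{m,k})<2^{-k}$ for all $m\le k$.

The limits $x_m=\lim_k x_{m,k}$ then exist. Passing to the limit in $x_{m,k}=f_m(x_{m+1,k})$ gives $x_m=f_m(x_{m+1})$. ∎

In the next two lemmas, the retraction and the direct sum are purely algebraic.

**Lemma 2.** *If a free product $A*B$ with $A\neq1$ is a retract of a Polish group $P$, then $B$ is countable.*

*Proof.* Otherwise (†) gives $b_k\in B\setminus\{1\}$ tending to $1$. Fix $a\in A\setminus\{1\}$. By Lemma 1, after passing to a subsequence we can solve
$$x_k=b_k\,x_{k+1}\,a\,x_{k+1}^{-1}\,a^{-1}\qquad(k\ge0)$$
in $P$. Applying the retraction, we may assume that all $x_k$ lie in $A*B$. The projection $A*B\to B$ sends $x_k$ to $b_k$, so no $x_k$ lies in $A$.

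We show that the reduced length $|x_k|$ strictly decreases, which is impossible. Write $x_{k+1}=uc$, where $c\in A$ may be trivial and $u$ is a nonempty reduced word ending in a letter of $B$. Then
$$x_k=b_k\,w\,a^{-1},\qquad\text{where } w=u\,(cac^{-1})\,u^{-1}.$$
The word $w$ is reduced of length $2|u|+1$, and its first and last letters lie in the same factor. Hence one of $b_kw$ and $wa^{-1}$ is reduced of length $|w|+1$. Multiplying by the remaining letter lowers the length by at most one. So
$$|x_k|\ge 2|u|+1>|u|+1\ge|x_{k+1}|.\qquad∎$$

**Lemma 3.** *Let $X=\bigoplus_i X_i$ be an abelian Polish group. There are $n\ge1$ and a finite set $F$ of indices such that $\bigoplus_{i\notin F}X_i/L_n(X_i)$ is countable.*

*Proof.* Suppose not. Write $x(i)$ for the $i$-th coordinate of $x$. We choose elements $h_k\to0$ with pairwise disjoint supports, and indices $i_k$, such that
$$k!\,h_k(i_k)\notin D(X_{i_k}). \tag{3}$$
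To obtain $h_k$, let $F$ be the union of the earlier supports and apply (†) to $\bigoplus_{i\notin F}L_{k!}(X_i)\le\bigoplus_{i\notin F}X_i$.

These properties persist when we pass to a subsequence and renumber, because $k!$ divides $j!$ for $k\le j$. So by Lemma 1 we may assume that there are $x_k\in X$ with
$$x_k=h_k+(k+1)x_{k+1}\qquad(k\ge0).$$

The $i_k$ are distinct and $x_0$ has finite support, so $x_0(i_k)=0$ for some $k$. Put $y_m=x_m(i_k)$. Since the supports of the $h_m$ are disjoint, $y_m=(m+1)y_{m+1}$ for all $m\ne k$.

The equations with $m>k$ show that $y_{k+1},y_{k+2},\dots$ generate a divisible group, so $y_{k+1}\in D(X_{i_k})$. The equations with $m\le k$ give
$$0=y_0=k!\,y_k=k!\,h_k(i_k)+(k+1)!\,y_{k+1}.$$
This contradicts (3). ∎

## 3. Proof of Theorem A

For $W\subseteq V$, killing the vertex groups outside $W$ respects the defining relations of $G$. It follows that $G_W$ is the graph product over the subgraph induced on $W$, and that it is a retract of $G$. Fix a Polish topology on $G$.

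**Step 1: the graph.** For $a\in V$, let $N(a)$ be the set of vertices other than $a$ that are not adjacent to $a$. The group $G_{\{a\}\cup N(a)}=G_a*G_{N(a)}$ is a retract of $G$. By Lemma 2, $G_{N(a)}$ is countable, and hence so is $N(a)$.

By separability there is a countable $J\subseteq V$ with $G_J$ dense. The set
$$I=J\cup\bigcup_{a\in J}N(a)$$
is countable. If $b\notin I$, then $G_b$ commutes with the dense subgroup $G_J$, so it is central in $G$. In particular $G_b$ is abelian. Also $b\in U$, since nonadjacent vertex groups generate their free product.

Thus $A_0\subseteq I$ is countable. Each $b\in A_0$ lies in some $N(a)$, so $G_b$ is countable. This proves part 1.

**Step 2: reduction to the centre.** Let $Z_a$ be the centre of $G_a$. For finite $E\subseteq I\cap U$, let $P_E$ be the centralizer of $G_{U\setminus E}$ in $G$. It is closed, and in the coordinates (2),
$$P_E=\{g: g(a)\in Z_a\text{ for all }a\in U\setminus E\}.$$
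These countably many subgroups cover $G$, because supports are finite and $G_a=Z_a$ for $a\notin I$. By the Baire category theorem, some $P_E$ is open and so has countable index. For this $E$, the group $\bigoplus_{a\in U\setminus E}G_a/Z_a\cong G/P_E$ is countable.

**Step 3: the centre.** The centre $Z(G)=Z(G_{A_0})\oplus\bigoplus_{a\in U}Z_a$ is closed, hence Polish. By Lemma 3 there are $n$ and a finite $F$ with $E\subseteq F\subseteq U$ such that $\bigoplus_{a\in U\setminus F}Z_a/L_a$ is countable, where $L_a=L_n(Z_a)$. With Step 2, this shows that
$$\bigoplus_{a\in U\setminus F}G_a/L_a\quad\text{is countable.} \tag{4}$$

**Step 4: splitting.** By (4), $G_a=L_a$ for all but countably many $a\in U\setminus F$. For these vertices take $H_a=1$ and $M_a=L_a$.

For each remaining $a\in U\setminus F$, (4) gives a countable subgroup $H$ with $G_a=HL_a$. Decompose $L_a$ into groups $C_s$ with $s\in S_n$. Let $L'$ be a sum of countably many of these summands that contains $H\cap L_a$, and let $M_a$ be the sum of the others.

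Since $L_a$ is central, $H_a=HL'$ is a countable subgroup that commutes with $M_a$, and $G_a=H_aM_a$. Moreover $H_a\cap L_a=(H\cap L_a)L'=L'$, so $H_a\cap M_a=1$. Hence $G_a=H_a\times M_a$. ∎

## 4. Proof of Theorem B

We use three textbook facts [K, 21.6, 9.9, 19.1]:

- Analytic sets have the Baire property.
- A nonmeager subgroup of a Polish group that has the Baire property is open (Pettis).
- A meager equivalence relation on a nonempty perfect Polish space has $\mathfrak c$ classes (Mycielski).

They imply that *the index of an analytic subgroup $Y$ of a Polish group $P$ is countable or $\mathfrak c$.* Indeed, if $Y$ is nonmeager, it is open. If $Y$ is meager, then $P$ is perfect. The relation $x^{-1}y\in Y$ is then meager, being the preimage of $P\times Y$ under the homeomorphism $(x,y)\mapsto(x,x^{-1}y)$.

For an abelian group $X$ and $s\in S_n$, define $Q_s(X)$ by
$$Q_\infty(X)=X\Big/\bigcup_{m\geq 1} X[m],\qquad Q_p(X)=X[np]/X[n],$$
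$$Q_{(p,k)}(X)=X[p^k]\big/\{x\in X[p^k]:p^{k-1}x\in p^kX\}.$$
Each $Q_s$ commutes with direct sums, and for $s\ne\infty$ also with direct products. For $s,t\in S_n$ we have $Q_s(C_t)\ne0$ if and only if $s=t$:

- $\mathbb Q$ is the only $C_t$ that is not torsion.
- $C_p$ is the only $C_t$ with an element killed by $np$ but not by $n$.
- $Q_{(p,k)}$ vanishes on divisible groups and on $q$-groups for primes $q\ne p$. On $\mathbb Z/p^j\mathbb Z$ it vanishes for $j<k$ because $p^{k-1}x=0$, and for $j>k$ because $X[p^k]\subseteq pX$. For $j=k$ it has order $p$.

**Necessity.** If $K$ is Polish, so is its centre $X=Z(H)\oplus\bigoplus_sC_s^{(\lambda_s)}$. If $\lambda_s$ is uncountable, then $\lambda_s=|Q_s(X)|$. This is the index of an analytic subgroup in a closed subgroup of $X$, so it equals $\mathfrak c$. This proves (α).

Suppose that $\lambda_\infty$ is countable. Then $Q_\infty(X)$ is countable, so countably many cosets of the closed subgroups $X[m]$ cover $X$. By the Baire category theorem some $X[m]$ is open, so $mX\cong X/X[m]$ is countable. Since $mX$ contains every divisible subgroup of $X$, all $\lambda_p$ are countable. Together with (α), this proves (β).

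**Sufficiency.** Let $M=\bigoplus\{C_s:\lambda_s=\mathfrak c\}$, a countable group. By (α), $K\cong H'\times M^{(\mathfrak c)}$ with $H'$ countable.

The group $M^{\mathbb N}$ has size at most $\mathfrak c$. It is the direct sum of a divisible group and a group of exponent dividing $n$, so it is $n$-bounded-divisible. We compute its multiplicities.

- If $\lambda_s=\mathfrak c$, then $Q_s(M^{\mathbb N})$ has the summand $Q_s(C_s^{\mathbb N})\cong Q_s(C_s)^{\mathbb N}$, of size $\mathfrak c$.
- Otherwise $Q_s(M^{\mathbb N})=0$. For $s\ne\infty$ this holds because $Q_s$ commutes with products. For $s=\infty$ it holds because (β) then makes $M$ finite.

Hence $M^{\mathbb N}\cong M^{(\mathfrak c)}$. So $K\cong H'\times M^{\mathbb N}$ is a countable product of countable discrete groups, which is a non-Archimedean Polish group. ∎

## 5. The statements of Paolini and Shelah

**Proof of the Main Theorem.** Apply Theorem A and take
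$$A=A_0\cup F\cup\{a\in U\setminus F:H_a\ne1\}.$$
This set is countable, and (a)–(c) hold. Clause (d) is Theorem B applied to $G=G_A\times\bigoplus_{a\notin A}G_a$. ∎

The Main Theorem and Theorem B immediately give the corrected form of [PS, Corollary 9]. Complete graphs with abelian vertex groups give the corrected [PS, Corollary 10], and [PS, Corollary 11] is contained in Lemma 2.

**Corollary 4.** *If all $G_a$ are countable, the following are equivalent.*

1. *$G$ admits a Polish topology.*
2. *$G$ admits a non-Archimedean Polish topology.*
3. *Clauses (a)–(c) hold for some countable $A$ and some $n$, and $\big(\sum_{a\notin A}\lambda_{a,s}\big)_{s\in S_n}$ is admissible.*

### Characterization modulo finitely many vertices

Suppose that a graph product satisfies the conclusions of Theorem A, and write $M_a\cong\bigoplus_{s\in S_n}C_s^{(\lambda_{a,s})}$. For $W\subseteq V\setminus F$, put $\lambda_s^W=\sum_{a\in W\cap U}\lambda_{a,s}$. Then
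$$G_W\cong\Big(G_{W\cap A_0}\times\bigoplus_{a\in W\cap U}H_a\Big)\times\bigoplus_{s\in S_n}C_s^{(\lambda^W_s)},$$
and the first factor is countable. Theorem B gives part 1 of the next corollary, and part 2 follows from part 1 and Theorem A. "Sufficiently large" means containing some fixed finite set.

**Corollary 5** (corrected [PS, Theorem 7]).

1. *In this situation, $G_W$ admits a Polish topology, or equivalently a non-Archimedean one, if and only if $(\lambda^W_s)$ is admissible.*
2. *For an arbitrary graph product, $G_{V\setminus B}$ admits a Polish topology for all sufficiently large finite $B$ if and only if both of the following hold: $G_{V\setminus B_0}$ satisfies the conclusions of Theorem A for some finite $B_0$, and $(\lambda_s^{V\setminus B})$ is admissible for all sufficiently large finite $B$.*

In part 2, [PS] tests a single finite set $B$. This is insufficient when $\aleph_1<\mathfrak c$: consider a complete graph with one vertex group $\mathbb Q^{(\mathfrak c)}$ and $\aleph_1$ vertex groups $\mathbb Q$.

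### The explicit partition

Let $G$ admit a Polish topology. Take the least $n$ for which (4) holds with some finite $F$. We may then take $F=\{a\in U:G_a/L_a\text{ is uncountable}\}$, and Step 4 applies to this choice. Define
$$A_5=\{a\in F:G_a/Z_a\text{ is uncountable}\},\qquad A_6=F\setminus A_5,\qquad A_9=\{a\in U:G_a=L_a\}.$$
Put each remaining vertex of $U$ in $A_7$ if $G_a$ is nonabelian, and in $A_8$ otherwise.

**Corollary 6** (corrected [PS, Theorem 6]). *The explicitly defined partition $(A_0,A_5,A_6,A_7,A_8,A_9)$ of $V$ has the following properties.*

1. *Every vertex outside $A_0$ is adjacent to all others. The sets $A_5,A_6$ are finite, the sets $A_0,A_7,A_8$ are countable, and $G_a$ is countable for $a\in A_0$.*
2. *For $a\in A_7\cup A_8\cup A_9$ we have $G_a\cong H_a\times\bigoplus_{s\in S_n}C_s^{(\lambda_{a,s})}$, where $H_a$ is countable, and trivial for $a\in A_9$. Each $\lambda_s=\sum_a\lambda_{a,s}$ is at most $\mathfrak c$.*
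3. *The group $G'=G_{A_0\cup A_7\cup A_8\cup A_9}$ is an abstract direct factor of a non-Archimedean Polish group.*
4. *Under CH, $G'$ itself admits a non-Archimedean Polish topology if and only if $(\lambda_s)$ satisfies (β). In particular it does so if all the Prüfer multiplicities $\lambda_p$ are countable.*

*Proof.* Parts 1 and 2 follow from Steps 1 and 4, from (4), and from $|G|\le\mathfrak c$. For part 3, multiply $G'$ by $\bigoplus_{s\in S_n}C_s^{(\mathfrak c)}$ and apply Theorem B. Under CH, condition (α) is automatic, so Corollary 5 gives part 4. ∎

Parts 1 and 2 contain every clause of [PS, Theorem 6(1)] except the false clause (h), which says that all $\lambda_p$ are countable. Part 4 replaces [PS, Theorem 6(2)].

Condition (β) cannot be omitted from part 4. Take a complete graph with $\mathfrak c$ vertex groups $\mathbb Z(p^\infty)$ and one vertex group $\mathbb Q^{(\mathfrak c)}\times\mathrm{Sym}(\mathbb N)$. By (1), the graph product admits a Polish topology. The last vertex must belong to the finite exceptional set, because the centre of its group has uncountable index. Deleting that set leaves $\mathbb Z(p^\infty)^{(\mathfrak c)}$, which admits no Polish topology by Theorem B.

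## References

[BC] O. Bogopolski and S. M. Corson, *Abstract homomorphisms from some topological groups to acylindrically hyperbolic groups*, Math. Ann. 384 (2022), 1017–1055.

[C] S. U. Chase, *On direct sums and products of modules*, Pacific J. Math. 12 (1962), 847–854.

[D] R. M. Dudley, *Continuity of homomorphisms*, Duke Math. J. 28 (1961), 587–594.

[F] L. Fuchs, *Infinite Abelian Groups*, Vol. I, Academic Press, 1970.

[HPS] I. Herzog, G. Paolini and S. Shelah, *Kaplansky decompositions of Polish modules*, arXiv:2609.34505 (2026).

[K] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[PS] G. Paolini and S. Shelah, *Polish topologies for graph products of groups*, arXiv:1711.06155; J. London Math. Soc. 100 (2019), 383–403.

[PS0] G. Paolini and S. Shelah, *Polish topologies for graph products of cyclic groups*, Israel J. Math. 228 (2018), 305–319.

[Sh] S. Shelah, *Polish algebras, shy from freedom*, Israel J. Math. 181 (2011), 477–507.

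[Sl] K. Slutsky, *Automatic continuity for homomorphisms into free products*, J. Symbolic Logic 78 (2013), 1288–1306.
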